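\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Error Resilient Space Partitioning via Reflection and Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $\R^d$ is partitioned into colored tiles of bounded size, and that
tiles of the same color are at least $t>0$ apart. Dunkelman, Geyzel, Keller,
Keller, Ronen, Shamir and Tessler proved that the least possible number of colors
is $d+1$. We give a short proof of their theorem from first principles. The
necessity of $d+1$ colors follows from expanding a determinant along a row and
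reflecting a point in a hyperplane; no triangulation, induction on the dimension,
differentiation or result of topology is used. Sufficiency follows from a one-line
rounding rule. We also give a short proof of their asymptotic formulas for the
best $t$ as the number of colors grows, by a single argument that works in every
dimension.
\end{abstract}

\section{Introduction}

Any method of rounding the points of $\R^d$ to a discrete set separates some pairs
of arbitrarily close points. Dunkelman et al.~\cite{DGK} proposed to overcome this
by coloring the tiles on which the rounding is constant. If tiles of one color are
at least $t$ apart, then the color of a point, together with a measurement of it
with error less than $t/2$, determines its tile. The basic questions are how many
colors are needed, and how large $t$ can be.

On the line, unit intervals in two alternating colors give $t=1$. One color is not
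enough, and the following explanation of this obvious fact is the one that we
generalize. With one color, the two ends of every short segment are rounded to the
same point. But rounding moves points only a bounded distance, so \emph{on average}
it must preserve the signed length of short segments. In $\R^d$ with $d$ colors,
two of the $d+1$ vertices of every small simplex are rounded to the same point, so
rounding flattens the simplex. We show that, on average, rounding must preserve
signed volume.

\subsection{Our results}

We give simpler proofs of the two main theorems of~\cite{DGK}.

\paragraph{Qualitative results.} The first is the determination of the number of
colors~\cite[Theorem~1.1]{DGK}.

\begin{theorem}\label{thm:qual}
Let $d\ge1$.
\begin{enumerate}
\item[(a)] There is a partition of $\R^d$ into half-open unit cubes, colored with
$d+1$ colors, in which different tiles of the same color are at least $1/d$ apart.
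\item[(b)] There is no partition of $\R^d$ into tiles of uniformly bounded
diameter, colored with $d$ colors, in which different tiles of the same color are
at least $t$ apart for some fixed $t>0$.
\end{enumerate}
\end{theorem}

Cubes are connected, and a subset of a unit box has diameter at most $\sqrt d$, so
this contains the original statement. In~(b), the tiles may be arbitrary sets. The
only tools in our proof are basic properties of determinants and Fubini's theorem.

\paragraph{Quantitative results.} Let $f(d,k)$ be the supremum of the separations
$t$ achieved by partitions of $\R^d$ into connected tiles of volume at most $1$,
with at most $k$ colors. Let $\delta_d$ be the optimal sphere packing density in
$\R^d$, let $\omega_d$ be the volume of the unit ball, and put
$\Delta_d=2^d\delta_d/\omega_d$.

\begin{theorem}\label{thm:asym}
For every $d\ge1$, we have $f(d,k)/k^{1/d}\to\Delta_d^{1/d}$ as $k\to\infty$.
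\end{theorem}

The known densities are $\delta_2=\pi/\sqrt{12}$ (see~\cite{FT}),
$\delta_3=\pi/\sqrt{18}$~\cite{Hales}, $\delta_8=\pi^4/384$~\cite{Via} and
$\delta_{24}=\pi^{12}/12!$~\cite{CKMRV}. They give $\Delta_2=2/\sqrt3$,
$\Delta_3=\sqrt2$, $\Delta_8=16$ and $\Delta_{24}=2^{24}$. Hence for $d=2,3,8,24$
the limits are
\[
2^{1/2}/3^{1/4},\qquad 2^{1/6},\qquad \sqrt2,\qquad 2,
\]
which is~\cite[Theorem~1.2]{DGK}. The packing theorems enter only in this
substitution. By Theorem~\ref{thm:asym}, the four numerical limits are equivalent
to them, so any proof has to cite or reprove them.

Table~\ref{tab} compares the proofs. We do not revisit the additional results
of~\cite{DGK} on contractible tiles and on specific small numbers of colors.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|c|}
\hline
Assertion & Technique in~\cite{DGK} & Technique here & Section\\
\hline\hline
$d$ colors fail & Sperner's and Bapat's lemmas, & One reflection & \ref{sec:colors}\\
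 & or the Assouad--Nagata dimension & & \\
\hline
$d+1$ colors suffice & Thickened faces of a grid & Sequential rounding & \ref{ssec:seq}\\
\hline
Upper bound on $f$ & Sphere packing & The same, in one cube & \ref{sec:upper}\\
\hline
Lower bound on $f$ & Box tilings fitted to & Unit grid, for all $d$ & \ref{ssec:grid}\\
 & specific packings & & \\
\hline
\end{tabular}
\caption{The two sets of proofs}
\label{tab}
\end{table}

\subsection{Related work}

Theorem~\ref{thm:qual}(b) is a form of Lebesgue's covering theorem~\cite{Leb}. It
can be deduced quickly from Sperner's lemma~\cite{Spe}, the Hex
theorem~\cite{Gale} or Brouwer's fixed point theorem, but each of these already
contains its difficulty (see~\cite{Dyb} for a recent account of related
statements). The shortest complete proofs we know are of two kinds. The
combinatorial ones, such as Kulpa's~\cite{Kul,Mug}, triangulate a cube or a
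simplex, analyze which simplices share a facet, construct a labelling with boundary
conditions, and run a parity induction on the dimension. The analytic ones, such as
those of Milnor~\cite{Mil} and Lax~\cite{Lax}, establish an identity for Jacobians
of smooth maps, so the tiling must first be converted into a smooth map. Our proof
needs none of these steps, as it works with the discontinuous rounding map itself.

Two earlier ideas lie behind it. Conservation of signed volume drives the analytic
proofs, and McLennan and Tourky~\cite{MT} used it on a triangulation to prove
Sperner's lemma. Replacing a triangulation by an average over all positions of a
simplex, whose faces cancel against those of its mirror images, is Thurston's
\emph{smearing} construction~\cite[Chapter~6]{Thu}. Our contribution is to combine
them in the elementary identity of Lemma~\ref{lem:reflect}, which we have not seen
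used in this context.

The tiling in Theorem~\ref{thm:qual}(a) is a brick wall of the type that goes back
to Lebesgue. It is a variant of the \emph{reclusive partitions} of Vander Woude,
Dixon, Pavan, Radcliffe and Vinodchandran~\cite{VDPRV}, who obtained unit cubes,
$d+1$ colors and separation $1/d$ by characterizing the adjacent pairs of cubes.
The parameters are theirs; we supply a rule whose verification takes a few lines.

The upper bound in Theorem~\ref{thm:asym} is a condensed form of the argument
in~\cite{DGK}. The lower bound there is matched to lattice packings and to the
hexagonal close packing, while ours accepts any packing. An analogous passage from
lattice to general packings was made by McDiarmid and M\"uller~\cite{MM}, using
fractional colorings, for the chromatic number of dense random geometric graphs.

\subsection{Organization of the paper}

Section~\ref{sec:setting} fixes notation, and Section~\ref{sec:colors} proves
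Theorem~\ref{thm:qual}(b). Section~\ref{sec:upper} proves the upper bound in
Theorem~\ref{thm:asym}. Section~\ref{sec:constr} contains the two constructions,
which prove Theorem~\ref{thm:qual}(a) and the lower bound in
Theorem~\ref{thm:asym}. Section~\ref{sec:open} lists open problems.

\section{Our Setting}\label{sec:setting}

\subparagraph*{Colored partitions.} Distances are Euclidean unless stated
otherwise. A colored partition has \emph{separation $t$} if any two points in
different tiles of the same color are at distance at least $t$. For $x\in\R^d$,
the point $\lfloor x\rfloor\in\Z^d$ is obtained by rounding down each coordinate.

\subparagraph*{Simplices.} A \emph{simplex} is any tuple
$v=(v_0,\dots,v_d)\in(\R^d)^{d+1}$. It is \emph{small} if $\|v_i-v_j\|\le1$ for
all $i,j$, and $X$ denotes the set of small simplices, with Lebesgue measure. For
a map $r:\R^d\to\R^d$, we write $rv=(r(v_0),\dots,r(v_d))$. The signed volume of
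$v$, multiplied by $d!$, is
\[
D(v)=\det(v_1-v_0,\dots,v_d-v_0)
=\det\begin{pmatrix}1&\cdots&1\\ v_0&\cdots&v_d\end{pmatrix}.
\]
It is unchanged by translations, changes sign under reflection in a hyperplane,
and vanishes if two vertices coincide.

\section{The Number of Colors Needed for Error Resilience}\label{sec:colors}

We deduce Theorem~\ref{thm:qual}(b) from the fact that a map at bounded distance
from the identity cannot flatten all small simplices.

\begin{proposition}\label{prop:flat}
Let $\rho:\R^d\to\R^d$ be measurable, with $\|\rho(x)-x\|\le m$ for all $x$. Then
$D(\rho v)\ne0$ for some $v\in X$.
\end{proposition}

\subsection{Conservation of volume}

\begin{lemma}\label{lem:reflect}
Let $r:\R^d\to\R^d$ be measurable, and suppose that $r(x)-x$ is bounded and
vanishes outside a bounded set. Then
\[
\int_X D(v)\bigl(D(v)-D(rv)\bigr)\,dv=0 .
\]
\end{lemma}

\begin{proof}
Expanding both determinants along the row of ones gives
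$D(v)-D(rv)=\sum_{j=0}^d g_j(v)$, where
\[
g_j(v)=(-1)^j\Bigl[\det\,(v_i)_{i\ne j}-\det\,\bigl(r(v_i)\bigr)_{i\ne j}\Bigr]
\]
does not depend on $v_j$. On $X$, the function $Dg_j$ is bounded and vanishes
outside a bounded set, so we may integrate it over $v_j$ first. Fix the other $d$
vertices, and reflect $v_j$ in a hyperplane containing them. This preserves
Lebesgue measure, the condition $v\in X$ and the value of $g_j$, and it changes
the sign of $D$. Hence $\int_X Dg_j=0$ for each $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Suppose that $D(\rho v)=0$ for all $v\in X$. For $R>1$, apply the lemma to the map
$r$ that equals $\rho$ on the ball $\|x\|\le R$ and the identity outside it. Let
$h(v_0)$ be the result of integrating over $v_1,\dots,v_d$ only, so that
$\int_{\R^d}h=0$. There are constants $c,C>0$, independent of $v_0$ and $R$, with
the following properties.
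\begin{itemize}
\item If $\|v_0\|\le R-1$, then $D(rv)=0$ and the integrand is $D(v)^2$, so
$h(v_0)=c$ by translation invariance.
\item If $\|v_0\|>R+1$, then $rv=v$, so $h(v_0)=0$.
\item In all cases $|h(v_0)|\le C$, since the edges of $v$ and of $rv$ have length
at most $1+2m$.
\end{itemize}
Hence $c(R-1)^d\le C\bigl((R+1)^d-(R-1)^d\bigr)$, which is false for large $R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:qual}(b)}

Suppose that such a partition exists, and rescale it so that $t>\sqrt d$. Choose a
point in each tile, and let $\rho(x)$ be the chosen point of the tile containing
$\lfloor x\rfloor$. The map $\rho$ is constant on the unit grid cubes, hence
measurable, and $\rho(x)-x$ is bounded. If $v\in X$, then the $d+1$ points
$\lfloor v_i\rfloor$ are within distance $\sqrt d<t$ of one another. Two of them
have the same color, and so they lie in the same tile. Thus $D(\rho v)=0$ for all
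$v\in X$, contradicting Proposition~\ref{prop:flat}. \qed

\subsection{A point common to $d+1$ tiles}

This subsection is not needed for the main theorems. It shows that our method also
yields the refinement in~\cite[Proposition~3.5]{DGK}, that the closures of $d+1$
tiles of different colors meet. The following statement implies it, since a
partition with finitely many colors and positive separation is locally finite.

\begin{corollary}
In any locally finite cover of $\R^d$ by closed sets of diameter at most $m$, some
$d+1$ of the sets have a common point.
\end{corollary}

\begin{proof}
Fold $\R^d$ onto $Q=[0,4m]^d$ by the $1$-Lipschitz map
$\varphi(x)_i=\mathrm{dist}(x_i,8m\Z)$. For each corner $c$ of $Q$, the
$\ell_\infty$-distance from $x$ to $c+8m\Z^d$ equals $\|\varphi(x)-c\|_\infty$.
Let $T_1,\dots,T_n$ be the sets that meet $Q$, and choose a corner $c_j$ within
$\ell_\infty$-distance $3m$ of every point of $T_j$. Let $j(x)$ be the least index
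$j$ with $\varphi(x)\in T_j$, and let $\rho(x)$ be the unique point of
$c_{j(x)}+8m\Z^d$ within $\ell_\infty$-distance $3m$ of $x$. Then $\rho$ is
measurable, and $\rho(x)=\rho(y)$ whenever $j(x)=j(y)$ and $\|x-y\|<2m$.

For $0<\varepsilon<2m$, Proposition~\ref{prop:flat}, rescaled, gives $d+1$ points
within distance $\varepsilon$ of one another with distinct values of $\rho$, and
hence of $j$. Their images under $\varphi$ are within $\varepsilon$ of one another
and lie in $d+1$ different sets $T_j$. Let $\varepsilon\to0$, and pass to a
subsequence along which these indices are fixed and the images converge in $Q$.
\end{proof}

\section{An Upper Bound on the Error Resilience}\label{sec:upper}

Call a set \emph{$1$-separated} if its points are at mutual distances at least
$1$. These are the sets of centers of packings of balls of radius $1/2$, so
$\Delta_d$ is the supremum of their upper densities, measured in points per unit
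volume. Let $P(L)$ be the largest size of a $1$-separated subset of $[0,L]^d$. Then
\begin{equation}\label{eq:P}
\Delta_d L^d\le P(L)\le\Delta_d(L+1)^d .
\end{equation}
For the first inequality, cut $\R^d$ into cubes of side $L$; a $1$-separated set
has at most $P(L)$ points in each. For the second, repeat an extremal subset of
$[0,L]^d$ with period $L+1$ in each coordinate.

\begin{proposition}\label{prop:upper}
For all $d$ and $k$, we have $f(d,k)^d\le\Delta_d\,k$.
\end{proposition}

\begin{proof}
Given a partition with separation $t>0$, consider a cube of side $Lt$. It meets at
most $P(L)$ tiles of each color, and each tile has volume at most $1$. Hence
$(Lt)^d\le kP(L)\le k\Delta_d(L+1)^d$. Divide by $L^d$ and let $L\to\infty$.
\end{proof}

\section{Constructions of Resilient Partitions}\label{sec:constr}

\subsection{The sequential rounding tiling}\label{ssec:seq}

We prove Theorem~\ref{thm:qual}(a).

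\subparagraph*{The tiling.} Put $\theta=1+1/d$, and round the coordinates of
$x\in\R^d$ one at a time:
\[
s_0=0,\qquad s_j=\lfloor x_j+\theta s_{j-1}\rfloor\quad(1\le j\le d).
\]
The points with a given outcome $(s_1,\dots,s_d)\in\Z^d$ form the half-open unit
cube with corner $(s_j-\theta s_{j-1})_{j=1}^d$. Give this cube the color
$s_d \bmod (d+1)$.

\subparagraph*{The separation.} Let $x,x'$ have the same color, with
$\|x-x'\|<1/d$, and put $u_j=s_j-s'_j\in\Z$. Two fractional parts differ by less
than $1$, so
\[
|u_j-\theta u_{j-1}|<1+1/d=\theta\qquad(1\le j\le d).
\]
Going forward from $u_0=0$, we get $|u_j|\le j$, since $|u_{j-1}|\le j-1$ implies
$|u_j|<\theta j\le j+1$. In particular $|u_d|\le d$, and equality of the colors
forces $u_d=0$. Going backward, $u_j=0$ implies $|u_{j-1}|<1$, that is,
$u_{j-1}=0$. So all the $u_j$ vanish, and $x,x'$ lie in the same cube. \qed

\subsection{Coloring the unit grid by translates of a packing}\label{ssec:grid}

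We prove the lower bound in Theorem~\ref{thm:asym}. The tiles are the cubes
$z+[0,1)^d$, $z\in\Z^d$. The idea is to enlarge a periodic packing and then move
its points by a bounded amount, so that its translates partition $\Z^d$.

\subparagraph*{The packing.} Fix $L>0$, put $N=P(L)$, and let
$\{a_1,\dots,a_N\}\subset[0,L]^d$ be $1$-separated. For large $k$, let $M$ be the
largest multiple of $N$ with $M^d\le kN$, and put $s=M/(L+1)$. The points
$sa_j+Mw$, for $1\le j\le N$ and $w\in\Z^d$, are at mutual distances at least $s$.

\subparagraph*{The coloring.} Choose $b_j\in\Z^d$ within distance $N+d$ of $sa_j$,
with first coordinate congruent to $j$ modulo $N$. Every $z\in\Z^d$ is uniquely of
the form $b_j+h$ with $h\in H=N\Z\times\Z^{d-1}$. Color the cube $z+[0,1)^d$ by
the class of $h$ in $H/M\Z^d$. This uses $M^d/N\le k$ colors.

\subparagraph*{The separation.} The cubes of color $h$ have corners $h+b_j+Mw$,
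and each lies within distance $N+2d$ of the corresponding point $h+sa_j+Mw$. Hence
$f(d,k)\ge s-2(N+2d)$. As $k\to\infty$ with $L$ fixed, $M\sim(kN)^{1/d}$, so
by~\eqref{eq:P},
\[
\liminf_{k\to\infty}\frac{f(d,k)}{k^{1/d}}\ge\frac{N^{1/d}}{L+1}
\ge\frac{L}{L+1}\,\Delta_d^{1/d}.
\]
Letting $L\to\infty$ and using Proposition~\ref{prop:upper} proves
Theorem~\ref{thm:asym}. \qed

\section{Open problems}\label{sec:open}

Section~\ref{ssec:seq} gives $f(d,d+1)\ge1/d$, whereas the upper bound
of~\cite{DGK} is $O(\log d/\sqrt d)$. Lemma~\ref{lem:reflect} is an exact identity
that holds for any number of colors, and it would be interesting to know whether it
can help to narrow this gap. We also do not know whether
$(\Delta_dk)^{1/d}-f(d,k)$ remains bounded as $k\to\infty$ in every dimension $d$.

\end{document}
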